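\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\hs}{\psi_{\mathrm{hs}}}
\newcommand{\one}{\mathbf{1}}

\title{Isoperimetry of Polytopes in the Log-Barrier Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
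Lee and Vempala conjectured that the KLS hyperplane conjecture extends to Hessian
manifolds: the best halfspace cut should be within a constant factor of the best cut.
We disprove this for the logarithmic barrier. There is a description of the cube in
$\R^n$ by $O(n^3)$ inequalities for which a curved cut beats every halfspace by a factor
of $\Omega(n^{1/4})$. We then show that the exponent $1/4$ is sharp. In any polytope,
with any number $m$ of inequalities, a set of measure $p\le 1/2$ beats the best halfspace
by at most $O(n^{1/4}\log^{5/2}(n/p))$. The proof bounds the isoperimetry by the top
eigenvalue $\lambda$ and the trace $T\le m$ of the covariance matrix of the normalized
slacks. As a consequence, the factor $m$ in the warm-start mixing times of the geodesic
walk and the Dikin walk can be replaced by $\tilde O(\sqrt{\lambda T})$. Along the way we
prove a dimension-free Buser inequality for these manifolds, with no assumption on curvature.
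\end{abstract}

\tableofcontents

\section{Introduction}

Geometric random walks sample a polytope $K=\{x\in\R^n: Ax>b\}$ by moving in the metric
given by the Hessian of a barrier function. Their mixing time is a product of two factors.
One measures how long a step the walk can take. The other is isoperimetric, and measures
the worst bottleneck of $K$ in the metric. For the logarithmic barrier with $m$
inequalities, the first factor has been reduced repeatedly. It is $n$ for the Dikin walk
\cite{KN12}, $n^{3/4}$ for the geodesic walk \cite{LV17}, $n^{2/3}$ for Riemannian
Hamiltonian Monte Carlo \cite{LV18}, and polylogarithmic for the recent sampler of Gu, Shi,
Tian and Yang \cite{GSTY26}. In all of these bounds the second factor is $m$, which comes
from a comparison with the Hilbert metric \cite{Lov99,Nar16}. Weighted barriers reduce the
dependence on $m$ \cite{GKV24,CK26}, and they are analyzed by the same kind of comparison.

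This comparison uses nothing about the polytope except its size. In Euclidean space much
more is known. Kannan, Lov\'asz and Simonovits \cite{KLS95} conjectured that the worst
bottleneck of a convex body is a halfspace, up to a constant, and proofs of this have
recently appeared \cite{BKL26,BK26}. In the paper that introduced the geodesic walk, Lee and
Vempala proposed the following generalization as a way to remove the second factor.

\begin{conjecture*}[\cite{LV17}]
For a convex body with a Hessian metric, some halfspace has isoperimetric ratio within a
universal constant factor of the infimum over all subsets.
\end{conjecture*}

In this paper we show that the conjecture is false for the logarithmic barrier, and we
determine by how much it fails on cuts that are not extremely unbalanced. The answer is
$n^{1/4}$, up to logarithmic factors.

The work rests on three ideas. The first is that a curved cut can adapt its normal vector
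to the constraints that happen to be nearby, while a halfspace must use the same normal
everywhere. A small correction to a halfspace can therefore reduce its boundary by a
polynomial factor. The second is that this effect is limited by a trade-off in the depth
$\delta$ at which a constraint counts as nearby. Constraints that are further than $\delta$
cost a factor $1/\delta$, and those that are closer are only a $\delta$ fraction of the total.
The third is to observe the slacks of a random point through multiplicative noise. This
turns a spectral gap into an isoperimetric inequality, and takes the place of a curvature
bound. We describe the background in three parts before stating the results.

\paragraph{Isoperimetry.}
Let $s_i(x)=a_i^Tx-b_i$ be the slacks. The Hessian of $\phi=-\sum_i\log s_i$ is
$g(x)=\sum_i a_ia_i^T/s_i(x)^2$. Let $d$ be the Riemannian distance of $g$ and $\mu$ the
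uniform probability measure on $K$. The boundary measure and the isoperimetric ratio of
$S\subset K$ are\footnote{The definition in \cite{LV17} has an infimum over all $r>0$. Taken
literally this is zero for every set, so we use the usual limit.}
\[
\mu^+(S)=\liminf_{r\to0}\frac{\mu(\{x\notin S: d(x,S)<r\})}{r},\qquad
\psi(S)=\frac{\mu^+(S)}{\min\{\mu(S),1-\mu(S)\}}.
\]
We write $\psi$ for the infimum of $\psi(S)$ over all sets with $0<\mu(S)<1$, and $\hs$ for
the infimum over halfspaces. The known general bound is $\psi=\Omega(m^{-1/2})$, and the
conjecture asserts $\hs=O(\psi)$. The metric depends on the inequalities and not only on the
set $K$. As usual in the study of barriers \cite{DNT08}, inequalities may be redundant or repeated.

\paragraph{Slack covariance.}
For $X\sim\mu$, consider the covariance matrix of the normalized slacks
$s_i(X)/\E s_i(X)$, $1\le i\le m$. Let $\lambda$ be its largest eigenvalue and $T$ its trace.
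Both are affine invariants. They are also the largest eigenvalue and the trace of
$\Sigma\, g(\bar x)$, where $\bar x$ and $\Sigma$ are the mean and covariance of $\mu$. The
matrix has rank $n$ and diagonal entries at most $1$, so
\begin{equation}\label{eq:T}
\lambda\le T\le\min\{m,\ n\lambda\}.
\end{equation}
For the usual description of the cube or the simplex, $\lambda=O(1)$. Repeating one
inequality of the cube $W$ times makes $\lambda$ of order $W$.

\paragraph{Localization.}
We use three ways of decomposing a measure into simpler ones. The first is the reduction to
one-dimensional needles \cite{LS93,KLS95}. The second is Eldan's stochastic localization
\cite{Eld13}, in which a random point is observed with Gaussian noise. The third observes
the slacks with Gamma noise. It is the forward step of the sampler of \cite{GSTY26}, and is
an instance of the log-Laplace framework of \cite{GLLST23,GST26}.

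\subsection{The example}\label{sec:example}

Fix $N\ge1$, and let $\delta=N^{-1/2}$ and $W=N^2$. The polytope is the cube
$K=(0,1)^{2N+1}$, with coordinates $(t,y_1,\dots,y_N,r_1,\dots,r_N)$. We list each facet once
and call these the \emph{light} constraints. We then add $W$ copies of each of the
\emph{heavy} constraints
\[
y_i>0,\qquad z_i:=y_i+\delta(t+r_i)>0,\qquad i=1,\dots,N.
\]
A cut has small boundary when its normal vector is short in the dual norm. Since
$t+r_i=(z_i-y_i)/\delta$, the gradient of $t+r_i$ has dual norm at most about
$(y_i+\delta)/(\delta\sqrt W)$. Averaging $t+r_i$ over all $i$ gives a linear function, and
this estimate gives its gradient a norm of about $1/\sqrt W$. At a typical point, however,
about $\sqrt N$ of the $y_i$ are smaller than $\delta$. Averaging over those indices alone
gives about $N^{-1/4}/\sqrt W$. The set of such indices changes from point to point, so
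this second average is not linear. The correction plays the same role as a corrector in
homogenization theory.

\subsection{Main results}

Throughout, $c$ and $C$ denote positive universal constants, and $n\ge2$.

\begin{thm}[Halfspaces are not optimal]\label{thm:lower}
For the system of Section \ref{sec:example}, which has $m=O(n^3)$ inequalities in dimension
$n=2N+1$, we have $\hs\ge c/n$. There is also a set $S$ with $\frac14\le\mu(S)\le\frac34$ and
$\psi(S)\le Cn^{-5/4}$. In particular, $\hs\ge c\,n^{1/4}\psi$.
\end{thm}

\begin{thm}[The exponent is sharp]\label{thm:upper}
For any bounded polytope in $\R^n$, given by any system of inequalities, we have
$\hs\le12/\sqrt\lambda$. Moreover, every measurable $S$ with $p=\min\{\mu(S),1-\mu(S)\}>0$
satisfies
\[
\psi(S)\ \ge\ \frac{c}{(\lambda T)^{1/4}\log^{5/2}(n/p)}
\ \ge\ \frac{c'\,\hs}{n^{1/4}\log^{5/2}(n/p)}
\]
for a universal constant $c'>0$.
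\end{thm}

The example shows that both inequalities are tight up to the logarithm. The proof of Theorem
\ref{thm:upper} passes through a spectral gap. On a manifold with nonnegative curvature, a
spectral gap implies isoperimetry by the inequality of Buser and Ledoux \cite{Bus82,Led04}.
Barrier metrics can have negative curvature, but the conclusion still holds.

\begin{thm}[Buser inequality]\label{thm:buser}
Let $C_P$ be the Poincar\'e constant of $\mu$ in the metric $g$. Then
$c/\sqrt{C_P}\le\psi\le2/\sqrt{C_P}$.
\end{thm}

Theorem \ref{thm:upper} improves the isoperimetric factor for any walk in this metric. A
distribution is $M$-\emph{warm} if its density with respect to $\mu$ is at most $M$.

\begin{cor}[Mixing]\label{cor:mixing}
Let $P$ be a Markov chain that is reversible with respect to $\mu$. Suppose that for a
constant $c_0>0$ we have $d_{TV}(P_x,P_y)\le1-c_0$ whenever $d(x,y)\le\rho$. Then, from an
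$M$-warm start, the lazy version of $P$ is within total variation distance
$\varepsilon\le\frac12$ of $\mu$ after
\[
O\!\left(\Big(1+\rho^{-2}\sqrt{\lambda T}\Big)\log^6\frac{nM}{\varepsilon}\right)
\]
steps.
\end{cor}

The hypothesis holds with $\rho^{-2}=\tilde O(n^{3/4})$ for the geodesic walk \cite{LV17}, and
with $\rho^{-2}=O(n)$ for the Dikin walk \cite{KN12,Nar16}. It holds with $\rho^{-2}=\tau$ for
the ideal sampler of \cite{GSTY26} with parameter $\tau$; see Section \ref{sec:mixing}. In each
case the factor $m$ becomes $\tilde O(\sqrt{\lambda T})$. By (\ref{eq:T}) this is always
$\tilde O(m)$, and it is $\tilde O(\sqrt n)$ when $\lambda=\tilde O(1)$.

\subsection{Discussion and open problems}

The exponent $1/4$ was also reached for the Euclidean KLS constant \cite{LV17b}, where it was
an intermediate step. For the logarithmic barrier it is the true order. Our proof does not use
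the recent solutions of the Euclidean conjecture. The deepest input is the covariance bound
for stochastic localization, in the form given by Klartag and Lehec \cite{KL25}. Weighted
Poincar\'e inequalities of a related form were proved by Klartag \cite{Kla13} for special
classes of measures on the orthant.

The upper bound has one limitation. Theorem \ref{thm:upper} matches Theorem \ref{thm:lower}
only when $\log(1/p)$ is polylogarithmic in $n$. This range is enough for mixing from a warm
start. We do not know whether exponentially small sets can beat all halfspaces by more than
$\tilde O(n^{1/4})$.

Two weaker forms of the conjecture also remain open. Our example has redundant inequalities,
and one can ask whether a polynomial gap occurs when every inequality defines a distinct facet.
Our example also has $\hs$ of order $1/n$, and $\psi=O(\hs^{5/4})$. It is consistent with our
results that $\psi\ge\hs^{C}/\log^C(mn)$ always holds for the logarithmic barrier.

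\subsection{Outline}

Section \ref{sec:background} collects the tools that we cite. Section \ref{sec:halfspaces}
studies halfspaces. It finds a halfspace of ratio $O(\lambda^{-1/2})$ in every polytope, and
proves Theorem \ref{thm:lower}. The rest of the paper proves the isoperimetric inequality,
which has three ingredients. First, Section \ref{sec:buser} shows that it suffices to have a
spectral gap for a truncated metric, together with a tail bound for the truncated part of the
barrier (Lemma \ref{lem:reduction}). Without truncation this gives Theorem \ref{thm:buser}.
Second, Section \ref{sec:truncated} proves the spectral gap for strongly logconcave measures
(Lemma \ref{lem:gap}). Third, Section \ref{sec:main} reduces to that case by stochastic
localization and proves the tail bound. The mixing bound follows by the usual conductance
argument. The appendix contains an approximation argument.

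\section{Background and notation}\label{sec:background}

The polytope $K$ is open, bounded and nonempty. We write $|\cdot|$ for the Euclidean norm,
$\norm v_x=(v^Tg(x)v)^{1/2}$ for the local norm, and $\norm\theta_x^*=(\theta^Tg(x)^{-1}\theta)^{1/2}$
for its dual. We abbreviate $\norm{\nabla f(x)}^*_x$ to $\norm{\nabla f}^*$. By Cauchy--Schwarz,
\begin{equation}\label{eq:dual}
\theta=\sum_ic_ia_i\quad\Longrightarrow\quad(\norm\theta_x^*)^2\le\sum_ic_i^2s_i(x)^2 .
\end{equation}
If a constraint is repeated $W$ times, we can spread its coefficient evenly over the copies.
This divides its term in (\ref{eq:dual}) by $W$.

\begin{defn}
For $\delta\ge0$, the \emph{truncated metric} is
\[
g_\delta(x)=\sum_i\frac{a_ia_i^T}{(s_i(x)+\delta)^2}.
\]
A probability measure $\nu$ on $K$ satisfies a \emph{Poincar\'e inequality} for $g_\delta$ with
constant $A$ if $\Var_\nu G\le A\,\E_\nu[\nabla G^Tg_\delta^{-1}\nabla G]$ for all bounded locally
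Lipschitz $G$. The Poincar\'e constant is the least such $A$.
\end{defn}

\subsection{Boundary measure}

We use three standard facts. The first is the co-area inequality \cite{BH97}: if $f$ is
Lipschitz, then $\int_\R\mu^+(\{f<\tau\})\,d\tau\le\E_\mu\norm{\nabla f}^*$. The second is that for a
halfspace $H$ with unit normal $\mathbf n$,
\begin{equation}\label{eq:B}
\mu^+(H)\ge B(H):=\frac1{\vol K}\int_{K\cap\partial H}\norm{\mathbf n}_x^*\,d\mathcal H^{n-1}(x).
\end{equation}
The quantity $B$ is the same for $H$ and its complement. The third is that a Poincar\'e
inequality implies concentration \cite{GM83}. If it holds for $g_\delta$ with constant $A$, and
$\nabla G^Tg_\delta^{-1}\nabla G\le1$ almost everywhere, then
\begin{equation}\label{eq:GM}
\nu\big(G\ge\E_\nu G+z\sqrt A\big)\le Ce^{-cz}\qquad\text{for all }z\ge0 .
\end{equation}

\begin{lem}\label{lem:level}
Let $f$ be Lipschitz on $K$, and suppose that $f(X)$ has density at most $\beta$. Then some set
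$S=\{f<\tau\}$ has $\frac14\le\mu(S)\le\frac34$ and $\psi(S)\le8\beta\,\E_\mu\norm{\nabla f}^*$.
\end{lem}

\begin{proof}
The values of $\tau$ with $\frac14\le\mu(f<\tau)\le\frac34$ form an interval of length at least
$1/(2\beta)$. By the co-area inequality, one of them has $\mu^+(S)\le2\beta\,\E\norm{\nabla f}^*$.
\end{proof}

\subsection{Logconcave measures}

A density $e^{-V}$ is $\kappa$-\emph{strongly logconcave} if $V-\kappa|x|^2/2$ is convex.

\begin{fact}[\cite{Fra97,LoV07}]\label{fact:1d}
Let $q$ be a logconcave probability density on $\R$ with mean $\bar x$ and standard deviation
$\sigma$. Then:
\begin{enumerate}
\item $\max q\le e\,q(\bar x)$ and $\max q\le1/\sigma$.
\item $q(x)\le(C/\sigma)e^{-c|x-\bar x|/\sigma}$ for all $x$.
\item If $q$ is supported on $[0,\infty)$, then $\sigma\le\bar x$.
\end{enumerate}
\end{fact}

Since $\sigma^{-3}e^{-c/\sigma}$ is bounded, the second part gives
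\begin{equation}\label{eq:density}
\bar x\ge\tfrac12\quad\Longrightarrow\quad q(x)\le C\sigma^2\ \text{ for all }x\le\tfrac14 .
\end{equation}

A \emph{needle} is a segment, possibly a single point, with the weight $\ell^{n-1}$, where $\ell$
is a nonnegative affine function on the segment. Multiplying by this weight preserves
logconcavity and strong logconcavity.

\begin{thm}[Localization lemma, \cite{LS93,KLS95}]\label{thm:needle}
Let $D\subset\R^n$ be a bounded open convex set. Let $F_1,F_2$ be bounded continuous functions
on $D$ with $\int_DF_1=0$ and $\int_DF_2>0$. Then there is a needle in $D$ on which the integral
of $F_1$ is zero and the integral of $F_2$ is positive.
\end{thm}

\begin{thm}[Bochner--Reilly inequality, see \cite{KM17}]\label{thm:bochner}
Let $D$ be a bounded convex domain with smooth boundary. Let $\nu\propto e^{-V}$ be a probability
measure on $D$, where $V$ is smooth on $\bar D$ and $\nabla^2V\succeq\kappa I$. For every smooth $G$
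on $\bar D$ there is a smooth vector field $v$ on $\bar D$ such that
\[
\E_\nu[v^T\nabla G]=\Var_\nu G\qquad\text{and}\qquad
\E_\nu\norm{Dv}_F^2+\kappa\,\E_\nu|v|^2\le\Var_\nu G .
\]
\end{thm}

Here $v=\nabla h$, where $h$ solves $\Delta h-\nabla V^T\nabla h=\E_\nu G-G$ with Neumann boundary
conditions.

\subsection{Stochastic localization}

Let $X\sim\mu$, and let $B_\tau$ be an independent Brownian motion. Let $\mu_\tau$ be the
conditional law of $X$ given $\theta_\tau=\tau X+B_\tau$. Its density on $K$ is proportional to
$\exp(\theta_\tau^Tx-\tau|x|^2/2)$, and $\E\mu_\tau=\mu$. There is a Brownian motion $\tilde B_\tau$
such that, for every bounded $f$,
\begin{equation}\label{eq:SL}
d\,\E_{\mu_\tau}f=\Cov_{\mu_\tau}(f,X)^Td\tilde B_\tau .
\end{equation}
Let $\Sigma_\tau$ be the covariance matrix of $\mu_\tau$, and let
$\tau^*=\inf\{\tau:\norm{\Sigma_\tau}_{op}\ge2\}$.

\begin{thm}[\cite{KL25}]\label{thm:KL}
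If $\mu$ is isotropic and logconcave, and $\kappa\le1/(C\log^2n)$, then
$\PP(\tau^*\le\kappa)\le e^{-1/(C\kappa)}$.
\end{thm}

\section{Halfspace cuts}\label{sec:halfspaces}

\subsection{A halfspace in every polytope}

\begin{lem}\label{lem:halfspace}
For every polytope, $\hs\le12/\sqrt\lambda$.
\end{lem}

\begin{proof}
Write $\bar g=g(\bar x)$ and $\bar s_i=s_i(\bar x)=\E s_i$. Choose $\theta$ with
$\theta^T\Sigma\theta=1$ and $\theta^T\bar g^{-1}\theta=1/\lambda$. Let
$c_i=a_i^T\bar g^{-1}\theta/\bar s_i^2$, so that $\theta=\sum_ic_ia_i$. By Fact \ref{fact:1d} we have
$\E s_i^2\le2\bar s_i^2$. Hence (\ref{eq:dual}) gives
\[
\E(\norm\theta^*_X)^2\le2\sum_ic_i^2\bar s_i^2=2\,\theta^T\bar g^{-1}\theta=\frac2\lambda .
\]
The density of $\theta^TX$ is at most $1$. Lemma \ref{lem:level} now gives a halfspace of ratio
at most $8\sqrt{2/\lambda}$.
\end{proof}

For the rest of this section, $K$ and $g$ are those of Section \ref{sec:example}. Theorem
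\ref{thm:lower} follows from Lemmas \ref{lem:curved} and \ref{lem:allhalf}, since $\sqrt W=N$.

\subsection{A curved cut in the cube}

\begin{lem}\label{lem:curved}
There is a set $S$ with $\frac14\le\mu(S)\le\frac34$ and $\psi(S)\le CN^{-1/4}/\sqrt W$.
\end{lem}

\begin{proof}
Let $k=N\delta=\sqrt N$, and define
\[
\chi_i=(1-y_i/\delta)_+,\qquad D=\sum_i\chi_i,\qquad
c_i=\frac{\chi_i}{\max\{D,k/4\}},\qquad f=t+\sum_ic_ir_i .
\]
The function $f$ is Lipschitz. It is the sum of $t$ and a variable that is independent of $t$,
so its density is at most $1$.

Let $J=\{i:y_i<\delta\}$. For $i\notin J$, both $c_i$ and $\partial f/\partial y_i$ vanish almost
everywhere. For $i\in J$, we have $z_i\le3\delta$ and $c_i\le4/k$. Also, for $i\in J$,
\[
\Big|\frac{\partial f}{\partial y_i}\Big|
=\frac{\big|r_i-\one_{D>k/4}\sum_jc_jr_j\big|}{\delta\max\{D,k/4\}}\le\frac4{\delta k}.
\]
Using $\nabla t+\nabla r_i=(\nabla z_i-\nabla y_i)/\delta$, we write
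\[
\nabla f=\sum_{i\in J}\frac{c_i}\delta\nabla z_i
+\sum_{i\in J}\Big(\frac{\partial f}{\partial y_i}-\frac{c_i}\delta\Big)\nabla y_i
+\Big(1-\sum_ic_i\Big)\nabla t .
\]
The first two sums involve only heavy constraints. In them, each coefficient times its slack is
at most $12/k$ and $8/k$ respectively, in absolute value. The last term vanishes when
$D\ge k/4$, and it always has dual norm at most $1$. So (\ref{eq:dual}) gives
\[
\norm{\nabla f}^*\le\frac{15\sqrt{|J|}}{k\sqrt W}+\one_{D<k/4}.
\]
We have $\E|J|=k$ and $\E D=k/2$. The Chernoff bound gives $\PP(D<k/4)\le e^{-k/16}$. Therefore
$\E\norm{\nabla f}^*\le C/\sqrt{kW}$, and the result follows from Lemma \ref{lem:level}.
\end{proof}

\subsection{All halfspaces in the cube}

Write $u=(y,r)\in(0,1)^{2N}$, and let $\bar u=(\frac12,\dots,\frac12)$. We first handle
halfspaces that shift the mean of $u$.

\begin{lem}\label{lem:field}
Every halfspace $H$ satisfies $B(H)\ge W^{-1/2}\big|\int_H(u-\bar u)\,d\mu\big|$.
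\end{lem}

\begin{proof}
For a unit vector $e\in\R^{2N}$, let $v$ be the vector field with $v_t=0$ and
$v_{u_j}=e_ju_j(1-u_j)$. The light constraints contribute at most $1$ to $\norm v_x^2$. The heavy
constraints $y_i$ contribute at most $W$. For the heavy constraints $z_i$, we have
\[
|v^T\nabla z_i|\le|e_{y_i}|y_i+|e_{r_i}|\delta r_i\le(e_{y_i}^2+e_{r_i}^2)^{1/2}z_i ,
\]
so they also contribute at most $W$. Hence $\norm v_x^2\le3W$.

The field is tangent to the faces of the cube, and its divergence is $-2e^T(u-\bar u)$. By the
divergence theorem,
\[
2\Big|e^T\int_H(u-\bar u)\,d\mu\Big|
=\Big|\int_{K\cap\partial H}v^T\mathbf n\,d\mathcal H^{n-1}\Big|\le\sqrt{3W}\,B(H).
\]
Taking the best $e$ gives the claim.
\end{proof}

\begin{lem}\label{lem:allhalf}
We have $\hs\ge c/\sqrt W$.
\end{lem}

\begin{proof}
By (\ref{eq:B}), it suffices to show $B(H)\ge c\,\mu(H)/\sqrt W$ whenever $0<\mu(H)\le\frac12$.
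Let the outer normal of $H$ be $(\alpha,\theta)$ in the coordinates $(t,u)$, scaled so that
$\alpha\in\{0,1,-1\}$. Let $\sigma=|\theta|$ and $Z=-\theta^T(u-\bar u)$. Then $Z$ is symmetric,
$\E Z^2=\sigma^2/12$, and $\E Z^4\le3(\E Z^2)^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\PP(|Z|\ge\sigma/5)\ge c .
\end{equation}

The conditional probability of $H$ given $u$ is $\omega(Z)$, for a nondecreasing function $\omega$.
If $\alpha=0$, then $\omega$ is the indicator of a half-line contained in $[0,\infty)$. If
$\alpha\neq0$, let $t'=t$ for $\alpha=1$, and $t'=1-t$ for $\alpha=-1$. Then $H=\{t'\le\tau+Z\}$ for
some $\tau\le\frac12$, and $\omega(z)=\min\{1,(\tau+z)_+\}$. There are three cases. In the first two,
we have $\sigma>0$, and we show
\begin{equation}\label{eq:shift}
\E[Z\omega(Z)]\ge c\,\sigma\,\E\omega(Z).
\end{equation}
This gives $|\int_H(u-\bar u)d\mu|\ge c\,\mu(H)$, and Lemma \ref{lem:field} finishes those cases.

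\emph{Case 1: $\alpha=0$, or $\tau\le0$.} Here $\omega$ vanishes on the negative axis. Two
nondecreasing functions of $Z$ are positively correlated given $Z>0$. So
$\E[Z\omega(Z)]\ge\E[Z\mid Z>0]\,\E\omega(Z)$, and (\ref{eq:shift}) follows from (\ref{eq:PZ}).

\emph{Case 2: $\alpha\ne0$ and $0<\tau\le10\sigma$.} For $z\ge0$ we have
$\omega(z)-\omega(-z)\ge\min\{z,\frac12\}$. By symmetry and (\ref{eq:PZ}),
\[
\E[Z\omega(Z)]\ge\tfrac12\E\big[|Z|\min\{|Z|,\tfrac12\}\big]\ge c\,\sigma\min\{\sigma,1\}.
\]
On the other hand, $\E\omega(Z)\le\min\{1,\tau+\E|Z|\}\le11\min\{\sigma,1\}$. This gives
(\ref{eq:shift}).

\emph{Case 3: $\alpha\ne0$ and $\tau>10\sigma$.} Now $\sigma<\frac1{20}$ and $\mu(H)\le2\tau$. We
parametrize $\partial H$ by $u$, with $t'=\tau+Z$. Then
\[
B(H)=\E_u\big[\norm{(\alpha,\theta)}^*\,\one_{0<t'<1}\big].
\]
We bound the dual norm from below using the test vector $h$ given by
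\[
h_t=\alpha,\qquad h_{y_i}=0,\qquad h_{r_i}=-\alpha(1-2y_i).
\]
It has $h^T\nabla y_i=0$ and $|h^T\nabla z_i|=2\delta y_i\le2\delta z_i$. So the heavy constraints
contribute at most $4WN\delta^2=4W$ to $\norm h_x^2$. Consider the following three events.
\begin{enumerate}
\item $|\sum_i\theta_{r_i}(1-2y_i)|\le\frac12$. By Chebyshev's inequality, this fails with
probability at most $4\sigma^2/3\le0.01$.
\item $|Z|\le\tau/2$. This fails with probability at most $\sigma^2/(3\tau^2)\le0.01$.
\item $\sum_i(r_i^{-2}+(1-r_i)^{-2})\le400N^2$. This fails with probability at most $0.2$. Indeed,
all $r_i$ lie in $[\frac1{20N},1-\frac1{20N}]$ with probability at least $0.9$. The expectation
of the sum on that event is at most $40N^2$.
\end{enumerate}
With probability at least $\frac34$, all three hold. In that case $(\alpha,\theta)^Th\ge\frac12$ and
$t'\in[\tau/2,3/4]$. Also,
\[
\norm h_x^2\le4W+400N^2+\frac4{\tau^2}+16\le\frac{110\,W}{\tau^2}.
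\]
Thus $\norm{(\alpha,\theta)}^*\ge c\,\tau/\sqrt W$ on this event. We conclude that
$B(H)\ge c\,\tau/\sqrt W\ge c\,\mu(H)/(2\sqrt W)$.
\end{proof}

\section{From a spectral gap to isoperimetry}\label{sec:buser}

We return to a general polytope. The plan is to write a measure as a mixture of measures that
are strongly logconcave relative to the barrier. Each of them has good isoperimetry. A spectral
gap ensures that a cut of the mixture also cuts its components.

\subsection{Measures that contain the barrier}

The next lemma is a variant of the isoperimetric inequality of \cite{GLLST23} for relatively
convex potentials. We need the dependence $\sqrt t$ for small $t$, which uses the specific form
of the logarithmic barrier.

\begin{lem}\label{lem:relative}
Let $t>0$. Let $\nu$ be a probability measure on $K$ with a bounded density $e^{-V}$, where
$V-t\phi$ is finite and convex. Then every $f\in C^1(\bar K)$ satisfies
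\[
\E_\nu|f-\E_\nu f|\le\frac{18}{\sqrt t}\,\E_\nu\norm{\nabla f}^*.
\]
\end{lem}

\begin{proof}
Assume $\E_\nu f=0$, and suppose that the inequality fails. We apply Theorem \ref{thm:needle}
with $F_1=fe^{-V}$ and $F_2=(|f|-18t^{-1/2}\norm{\nabla f}^*)e^{-V}$. This gives a segment with a
weight $q=e^{-U}$ on which $f$ has mean zero and the inequality fails. The segment cannot be a
single point. We parametrize it by arclength. Then $U-t\phi$ is convex, and
$|f'|\le\sqrt{\phi''}\,\norm{\nabla f}^*$.

We claim that at each interior point $x$ of the segment,
\begin{equation}\label{eq:hazard}
\min\Big\{\int_{-\infty}^xq,\ \int_x^\infty q\Big\}\le\frac{9\,q(x)}{\gamma},
\qquad\text{where }\gamma=\sqrt{t\phi''(x)}.
\end{equation}
After a reflection, $U$ has a subgradient $\beta\ge0$ at $x$. So $q(x+h)\le q(x)e^{-\beta h}$ for all
$h$. Let $\rho$ be the distance from $x$ to the nearer end of the chord of $K$ that contains the
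segment.
\begin{itemize}
\item If $\beta\ge\gamma$, the mass to the right of $x$ is at most $q(x)/\gamma$.
\item If $\beta<\gamma$ and $\rho\le1/\gamma$, the mass on the side of the nearer end is at most
$\rho e^{\beta\rho}q(x)\le e\,q(x)/\gamma$.
\item Suppose $\rho>1/\gamma$. For $|h|<\rho$ we have $s_i(x+h)=2s_i(x)-s_i(x-h)\le2s_i(x)$, and so
$\phi''(x+h)\ge\phi''(x)/4$. Hence $U(x+h)-U(x)\ge\gamma^2h^2/8$ for $0\le h\le1/\gamma$. By
convexity, this difference is at least $\gamma h/8$ for $h\ge1/\gamma$. So the mass to the right
of $x$ is at most $9q(x)/\gamma$.
\end{itemize}
This proves (\ref{eq:hazard}). Let $x_0$ be the median of $q$. Since $f$ has mean zero,
\[
\int|f|q\le2\int|f-f(x_0)|q
\le2\int|f'(x)|\min\Big\{\int_{-\infty}^xq,\int_x^\infty q\Big\}dx
\le\frac{18}{\sqrt t}\int\norm{\nabla f}^*q .
\]
This is a contradiction.
\end{proof}

\subsection{Observing the slacks}

For $\delta>0$, define the \emph{deep part} of the barrier by
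\[
\Phi_\delta(x)=\sum_i\varphi\Big(\frac{s_i(x)}\delta\Big),\qquad
\varphi(z)=(z-1-\log z)\,\one_{z\le1}.
\]
We set $\Phi_0=0$. The function $\varphi$ is nonnegative, convex and $C^1$. It satisfies
$\varphi''(z)=z^{-2}$ for $z<1$, and $\varphi(z)\le\log_+(1/z)$.

\begin{lem}\label{lem:reduction}
Let $\nu$ be a probability measure on $K$ with a positive logconcave density. Suppose that it
satisfies a Poincar\'e inequality for $g_\delta$ with constant $A$, where $\delta\ge0$. Let
$0<t\le1/(2A)$. Then every $f\in C^1(\bar K)$ with values in $[0,1]$ satisfies
\[
\Var_\nu f\le\frac{200}{\sqrt t}\,\E_\nu\norm{\nabla f}^*+2\,\nu(\Phi_\delta>1/t).
\]
\end{lem}

\begin{proof}
Let $X\sim\nu$, and let $\Gamma_1,\dots,\Gamma_m$ be independent Gamma variables with shape $t$ and
rate $1$. We observe $Y_i=\Gamma_i/(s_i(X)+\delta)$. Given $X=x$, the density of $Y$ is
\[
\prod_i\frac{y_i^{t-1}}{\Gamma(t)}\,(s_i(x)+\delta)^te^{-y_i(s_i(x)+\delta)} .
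\]
The gradient of its logarithm with respect to $x$ is
\begin{equation}\label{eq:score}
\xi=\sum_i(t-\Gamma_i)\frac{a_i}{s_i(x)+\delta},
\qquad\text{and}\qquad\E\xi=0,\quad\E\xi\xi^T=t\,g_\delta(x).
\end{equation}

We first show that $Y$ reveals little about $f$. This step follows the analysis of proximal
samplers in \cite{GLLST23,GST26}. Let $F=\E[f(X)\mid Y]$ and $G(x)=\E[F\mid X=x]$. Then
$\nabla G(x)=\Cov(F,\xi\mid X=x)$. By Cauchy--Schwarz and (\ref{eq:score}),
\[
\nabla G(x)^Tg_\delta(x)^{-1}\nabla G(x)\le t\,\Var(F\mid X=x).
\]
The Poincar\'e inequality gives $\Var_\nu G\le At\,\Var F\le\frac12\Var F$. Therefore
\[
\Var F=\Cov(f(X),F)=\Cov_\nu(f,G)\le\big(\tfrac12\Var_\nu f\cdot\Var F\big)^{1/2}.
\]
So $\Var F\le\frac12\Var_\nu f$. Writing $\nu_Y$ for the conditional law of $X$ given $Y$, we get
\begin{equation}\label{eq:conserve}
\Var_\nu f\le2\,\E\,\Var_{\nu_Y}f .
\end{equation}

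Next we apply Lemma \ref{lem:relative} to the normalization of $e^{-t\Phi_\delta}\nu_Y$. Its density
is bounded. Its potential is a convex function plus $t\Phi_\delta-t\sum_i\log(s_i+\delta)$. Since
\[
\frac1{(s+\delta)^2}+\frac{\one_{s<\delta}}{s^2}\ge\frac1{4s^2},
\]
the lemma applies with $t/4$ in place of $t$. So there is a number $c_Y\in[0,1]$ with
\[
\int|f-c_Y|e^{-t\Phi_\delta}d\nu_Y\le\frac{36}{\sqrt t}\int\norm{\nabla f}^*d\nu_Y .
\]
We have $|f-c_Y|\le1$ everywhere, and $e^{-t\Phi_\delta}\ge1/e$ where $\Phi_\delta\le1/t$. Hence
\[
\Var_{\nu_Y}f\le\int|f-c_Y|\,d\nu_Y
\le\frac{36e}{\sqrt t}\int\norm{\nabla f}^*d\nu_Y+\nu_Y(\Phi_\delta>1/t).
\]
The result follows by averaging over $Y$ and using (\ref{eq:conserve}).
\end{proof}

Inequalities of this form pass from functions to sets in the usual way. We prove the next lemma
in the appendix.

\begin{lem}\label{lem:sets}
Suppose that $\Var_\mu f\le\alpha\,\E_\mu\norm{\nabla f}^*+\varepsilon$ for all $f\in C^1(\bar K)$ with
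values in $[0,1]$. Then every measurable $S$ satisfies
\[
\mu(S)(1-\mu(S))\le\alpha\,\mu^+(S)+\varepsilon .
\]
Also, every measurable partition $K=S_1\cup S_2\cup S_3$ with $d(S_1,S_2)\ge\rho>0$ satisfies
\[
\mu(S_1)\mu(S_2)\le\frac\alpha\rho\,\mu(S_3)+\varepsilon .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:buser}]
The upper bound on $\psi$ is Cheeger's inequality. For the lower bound, apply Lemma
\ref{lem:reduction} with $\nu=\mu$, $\delta=0$ and $t=1/(2C_P)$. Then apply Lemma \ref{lem:sets}
with $\varepsilon=0$.
\end{proof}

\section{The truncated metric}\label{sec:truncated}

The weight $(s+\delta)^{-2}$ can be as large as $\delta^{-2}$, but only in a layer of width about
$\delta$. We show that its cost is just $1/\delta$. The argument has two steps: a trace inequality
for a single constraint, and a summation over all constraints.

\subsection{One constraint}

\begin{lem}\label{lem:trace}
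Let $D$ be a bounded open convex set, and let $\nu$ be a probability measure on $D$ with a positive
$\kappa$-strongly logconcave density. Let $s$ be an affine function that is positive on $D$ and has
$\E_\nu s\ge\frac12$. Then, for all $0<\delta\le1$ and $w\in C^1(\bar D)$,
\[
\E_\nu\frac{w^2}{(s+\delta)^2}\le\frac{200}\delta\Big(\E_\nu w^2+\frac1\kappa\E_\nu|\nabla w|^2\Big).
\]
\end{lem}

\begin{proof}
Let $\bar s=\E_\nu s$. We apply Theorem \ref{thm:needle} with $F_1$ equal to $s-\bar s$ times the
density of $\nu$. It then suffices to prove the inequality on a segment, for a $\kappa$-strongly
logconcave probability density $q$ under which $s$ has mean $\bar s$. If $s$ is constant on the
segment, then $(s+\delta)^{-2}\le4$, and we are done.

Otherwise, choose an arclength coordinate $x$ with mean zero such that $s=\bar s(1+x/R)$ for some
$R>0$. The segment lies in $(-R,\infty)$. For $x\ge-R/2$ we have $s\ge\frac14$, so this range
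contributes at most $16\int w^2q$.

Now fix a point $x<-R/2$ in the interior of the segment. By Fact \ref{fact:1d}, $q(0)\ge q(x)/e$.
Strong logconcavity then gives, for all $z\in[x,0]$,
\begin{equation}\label{eq:growth}
\frac{q(x)}{q(z)}\le e\cdot\exp\Big(-\frac\kappa2(z-x)|z|\Big).
\end{equation}
One of the factors $z-x$ and $|z|$ is at least $|x|/2$. Therefore
\[
\int_x^0\frac{q(x)}{q(z)}dz\le2e\int_0^\infty e^{-\kappa|x|\eta/4}d\eta\le\frac{16e}{\kappa R}.
\]
By Cauchy--Schwarz, every $z\in[x,0]$ satisfies
\[
q(x)(w(x)-w(z))^2\le\frac{16e}{\kappa R}\int(w')^2q .
\]
Also, (\ref{eq:growth}) gives $q(x)w(z)^2\le e\,q(z)w(z)^2$. We use
$w(x)^2\le2w(z)^2+2(w(x)-w(z))^2$ and average over $z\in[-R/2,0]$. This gives
\[
q(x)w(x)^2\le\frac{4e}R\int w^2q+\frac{32e}{\kappa R}\int(w')^2q .
\]
Finally, $\int_{-R}^{-R/2}(s+\delta)^{-2}dx\le R/(\bar s\delta)\le2R/\delta$. Adding the two ranges
proves the lemma, since $16+8e$ and $64e$ are both less than $200$.
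\end{proof}

\subsection{All constraints}

\begin{lem}\label{lem:gap}
Suppose that $\sum_ia_ia_i^T\preceq\lambda I$ and that $|a_i|\le1$ for all $i$. Let $0<\delta\le1$.
Let $\nu$ be a probability measure on $K$ with density proportional to
$\exp(\theta^Tx-\kappa|x|^2/2)$, where $\kappa>0$. Suppose that the set
$\mathcal B=\{i:\E_\nu s_i\le\frac12\}$ has at most $\delta\lambda$ elements. Then $\nu$ satisfies a
Poincar\'e inequality for $g_\delta$ with constant $201\lambda/(\kappa\delta)$.
\end{lem}

\begin{proof}
We first work on $D=\{\phi<R\}$ for large $R$. This is a convex domain with smooth boundary, and
$\bar D\subset K$. Let $\E$ and $\Var$ refer to $\nu$ conditioned on $D$. If $R$ is large enough,
then $\E s_i\ge\frac12$ for all $i\notin\mathcal B$.

Let $G$ be smooth on $\bar D$, and let $v$ be the vector field from Theorem \ref{thm:bochner}. For
$i\notin\mathcal B$, we apply Lemma \ref{lem:trace} to $w=a_i^Tv$, whose gradient is $(Dv)^Ta_i$.
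For $i\in\mathcal B$, we use $(a_i^Tv)^2/(s_i+\delta)^2\le|v|^2/\delta^2$. Summing over $i$,
\begin{align*}
\E[v^Tg_\delta v]
&\le\frac{200}\delta\sum_i\Big(\E(a_i^Tv)^2+\frac1\kappa\E|(Dv)^Ta_i|^2\Big)
 +\frac{|\mathcal B|}{\delta^2}\E|v|^2\\
&\le\frac{201\lambda}\delta\Big(\E|v|^2+\frac1\kappa\E\norm{Dv}_F^2\Big)
\ \le\ \frac{201\lambda}{\kappa\delta}\Var G .
\end{align*}
By Cauchy--Schwarz,
\[
(\Var G)^2=\big(\E[v^T\nabla G]\big)^2\le\E[v^Tg_\delta v]\cdot\E[\nabla G^Tg_\delta^{-1}\nabla G].
\]
This proves the inequality on $D$ for smooth $G$. It extends to locally Lipschitz $G$ by
mollification. Letting $R\to\infty$ gives the inequality on $K$.
\end{proof}

\section{Isoperimetry and mixing time}\label{sec:main}

We now prove the functional form of Theorem \ref{thm:upper}.

\begin{thm}\label{thm:functional}
For any polytope, any $0<\varepsilon\le\frac12$, and any $f\in C^1(\bar K)$ with values in $[0,1]$,
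\[
\Var_\mu f\le C(\lambda T)^{1/4}\log^{5/2}(n/\varepsilon)\;\E_\mu\norm{\nabla f}^*+\varepsilon .
\]
\end{thm}

The statement is affine invariant, and rescaling a constraint does not change $g$. So we may
assume that $\mu$ is isotropic and that $s_i(x)=1+a_i^Tx$. Then, using Fact \ref{fact:1d} for the
last bound,
\[
\sum_ia_ia_i^T\preceq\lambda I,\qquad\sum_i|a_i|^2=T,\qquad|a_i|\le1 .
\]
We fix the parameters
\[
L=\log\frac n\varepsilon,\qquad\kappa=\frac1{C_1L^2},\qquad\delta=\frac18\sqrt{\frac\lambda T},
\]
where $C_1$ is a large constant. By (\ref{eq:T}), we have $\frac1{8\sqrt n}\le\delta\le\frac18$. The
choice of $\delta$ balances the cost $\lambda/\delta$ of the truncated metric against the expected
number $O(\delta T)$ of constraints within depth $\delta$.

\subsection{Reduction to the strongly logconcave case}

Run stochastic localization up to time $\kappa$. Let $\mathcal B=\{i:\E_{\mu_\kappa}s_i\le\frac12\}$.
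Let $\mathcal G$ be the event that $\tau^*>\kappa$ and $|\mathcal B|\le\delta\lambda$.

\begin{lem}\label{lem:localize}
If $C_1$ is large enough, then
$\Var_\mu f\le2\,\E[\one_{\mathcal G}\Var_{\mu_\kappa}f]+\varepsilon/5$.
\end{lem}

\begin{proof}
By (\ref{eq:SL}), the process $\E_{\mu_\tau}s_i$ is a martingale that starts at $1$. Before time
$\tau^*$, its quadratic variation grows at rate $|\Sigma_\tau a_i|^2\le4|a_i|^2$. Hence
\[
\PP(i\in\mathcal B,\ \tau^*>\kappa)\le\exp\Big(-\frac1{32\kappa|a_i|^2}\Big)
\le|a_i|^2e^{-1/(64\kappa)},
\]
where we used $|a_i|\le1$ and $\kappa\le\frac1{64}$. We sum over $i$ and apply Markov's inequality.
Since $T/(\delta\lambda)\le8n^{3/2}$, Theorem \ref{thm:KL} gives
\[
\PP(\mathcal G^c)\le e^{-1/(C\kappa)}+8n^{3/2}e^{-1/(64\kappa)}\le\frac\varepsilon{10}.
\]

Again by (\ref{eq:SL}), the process $\Var_{\mu_\tau}f$ has drift $-|\Cov_{\mu_\tau}(f,X)|^2$. Before
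time $\tau^*$, this drift is at least $-2\Var_{\mu_\tau}f$. Therefore
\[
e^{-2\kappa}\Var_\mu f\le\E\,\Var_{\mu_{\kappa\wedge\tau^*}}f
\le\E[\one_{\mathcal G}\Var_{\mu_\kappa}f]+\PP(\mathcal G^c).
\]
The lemma follows because $e^{2\kappa}\le2$.
\end{proof}

On the event $\mathcal G$, Lemma \ref{lem:gap} shows that $\mu_\kappa$ satisfies a Poincar\'e
inequality for $g_\delta$ with constant
\begin{equation}\label{eq:A}
A=\frac{201\lambda}{\kappa\delta}\le CL^2\sqrt{\lambda T}.
\end{equation}

\subsection{The deep part of the barrier}

\begin{lem}\label{lem:deep}
If $C_2$ is a large enough constant, then
\[
\E\Big[\one_{\mathcal G}\;\mu_\kappa\big(\Phi_\delta>C_2L^5\sqrt{\lambda T}\big)\Big]\le\frac\varepsilon{10}.
\]
\end{lem}

\begin{proof}
Let $\chi(z)=\min\{1,(2-z)_+\}$. For a number $\zeta\in(0,1)$ to be chosen, define
\[
Q=\sum_i\chi(s_i/\delta)^2,\qquad R=\sum_i\log_+\frac{\zeta\delta}{s_i}.
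\]
Since $\varphi(z)\le\log_+(1/z)$, we have $\Phi_\delta\le Q\log(1/\zeta)+R$. We bound the two terms
separately.

Under $\mu$, the slack $s_i$ has mean $1$ and variance $|a_i|^2$. By (\ref{eq:density}), its density
on $[0,\frac14]$ is at most $C|a_i|^2$. So $\E_\mu R\le C\zeta\delta T\le C\zeta\sqrt{\lambda T}$. We take
$\zeta=c\,\varepsilon$ with $c$ small. Then Markov's inequality gives
\[
\E\,\mu_\kappa\big(R>\sqrt{\lambda T}\big)=\mu\big(R>\sqrt{\lambda T}\big)\le\frac\varepsilon{20}.
\]

Now suppose that $\mathcal G$ holds. For $i\notin\mathcal B$, the slack $s_i$ has mean more than
$\frac12$ and variance at most $2|a_i|^2$ under $\mu_\kappa$. Since $2\delta\le\frac14$,
(\ref{eq:density}) gives $\mu_\kappa(s_i<2\delta)\le C\delta|a_i|^2$. Thus
\[
\E_{\mu_\kappa}Q\le C\delta T+|\mathcal B|\le C\sqrt{\lambda T}.
\]
The function $\sqrt Q$ is the Euclidean norm of the vector $(\chi(s_i/\delta))_i$. So, at almost every
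point and for every $v$,
\[
|v^T\nabla\sqrt Q|\le\Big(\sum_{i:\,s_i<2\delta}\frac{(a_i^Tv)^2}{\delta^2}\Big)^{1/2}
\le3\,(v^Tg_\delta v)^{1/2}.
\]
By (\ref{eq:GM}), we have $\sqrt Q\le(\E_{\mu_\kappa}Q)^{1/2}+CL\sqrt A$ outside a set of
$\mu_\kappa$-measure at most $\varepsilon/20$. By (\ref{eq:A}), this implies $Q\le CL^4\sqrt{\lambda T}$.
Since $\log(1/\zeta)\le CL$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functional}]
Let $1/t=C_2L^5\sqrt{\lambda T}$. By (\ref{eq:A}), we can take $C_2$ large enough that
$t\le1/(2A)$. On the event $\mathcal G$, we apply Lemma \ref{lem:reduction} to $\nu=\mu_\kappa$. We
then average, using $\E\mu_\kappa=\mu$ and Lemma \ref{lem:deep}. This gives
\[
\E[\one_{\mathcal G}\Var_{\mu_\kappa}f]\le\frac{200}{\sqrt t}\,\E_\mu\norm{\nabla f}^*+\frac\varepsilon5 .
\]
Lemma \ref{lem:localize} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
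The bound on $\hs$ is Lemma \ref{lem:halfspace}. Next, apply Theorem \ref{thm:functional} and Lemma
\ref{lem:sets} with $\varepsilon=p/4$. Since $p(1-p)-\varepsilon\ge p/4$, this gives the first lower
bound on $\psi(S)$. The second follows from
$(\lambda T)^{1/4}\le n^{1/4}\sqrt\lambda\le12\,n^{1/4}/\hs$.
\end{proof}

\subsection{Conductance and mixing time}\label{sec:mixing}

For $0<s<\frac12$, the $s$-conductance of a reversible chain $P$ is
\[
\Psi_s=\inf_{s<\mu(S)\le1/2}\frac{\int_SP_x(K\setminus S)\,d\mu(x)}{\mu(S)-s}.
\]
Lov\'asz and Simonovits \cite{LS93} proved that a lazy chain with an $M$-warm start is within
distance $Ms+M(1-\Psi_s^2/2)^j$ of $\mu$ after $j$ steps. Making a chain lazy halves $\Psi_s$.

\begin{proof}[Proof of Corollary \ref{cor:mixing}]
Let $s=\varepsilon/(2M)$, and fix a set $S$ with $s<\mu(S)=p\le\frac12$. Define
\[
S_1=\{x\in S:P_x(K\setminus S)<c_0/2\},\qquad S_2=\{x\notin S:P_x(S)<c_0/2\},
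\]
and let $S_3$ be the rest of $K$. By reversibility, the flow out of $S$ is at least
$c_0\mu(S_3)/4$. If $\mu(S_1)<p/2$ or $\mu(S_2)<\frac14$, then $\mu(S_3)\ge p/2$.

Otherwise, $\mu(S_1)\mu(S_2)\ge p/8$. For $x\in S_1$ and $y\in S_2$ we have $d_{TV}(P_x,P_y)>1-c_0$,
and so $d(S_1,S_2)\ge\rho$. We apply Theorem \ref{thm:functional} and Lemma \ref{lem:sets}, with $s/16$
in place of $\varepsilon$. This gives
\[
\mu(S_3)\ge\frac{c\,\rho\,p}{(\lambda T)^{1/4}\log^{5/2}(nM/\varepsilon)}.
\]
In both cases we obtain $\Psi_s^{-2}=O\big(1+\rho^{-2}\sqrt{\lambda T}\log^5(nM/\varepsilon)\big)$. The
corollary follows from the bound of Lov\'asz and Simonovits.
\end{proof}

Finally, we check the hypothesis of the corollary for the ideal sampler of \cite{GSTY26}. One step
from $x$ draws $Y_i=\Gamma_i/s_i(x)$, with $\Gamma_i$ of shape $\tau$. It then resamples the point from
its conditional law given $Y$. This chain is reversible. By (\ref{eq:score}) with $\delta=0$ and
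$t=\tau$, as $x$ moves with velocity $v$ the density of $Y$ changes in $L^1$ at rate
$\E|v^T\xi|\le\sqrt\tau\norm v_x$. Integrating along a path gives
$d_{TV}(P_x,P_y)\le\frac12\sqrt\tau\,d(x,y)$. So we can take $\rho=\tau^{-1/2}$.

\begin{thebibliography}{99}
\small

\bibitem{BK26} K.~Balasubramanian and S.~Kasiviswanathan. A dimension-free bound on the Poincar\'e
constant of isotropic log-concave measures. arXiv:2610.07728, 2026.

\bibitem{BKL26} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

\bibitem{BH97} S.~G. Bobkov and C.~Houdr\'e. Isoperimetric constants for product probability
measures. \emph{Ann. Probab.} 25, 1997.

\bibitem{Bus82} P.~Buser. A note on the isoperimetric constant. \emph{Ann. Sci. \'Ecole Norm. Sup.}
15, 1982.

\bibitem{CK26} Y.~Chen and Y.~Kook. On two proofs of $d^2$ mixing of weighted Dikin walks.
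arXiv:2608.28566, 2026.

\bibitem{DNT08} A.~Deza, E.~Nematollahi and T.~Terlaky. How good are interior point methods?
Klee--Minty cubes tighten iteration-complexity bounds. \emph{Math. Program.} 113, 2008.

\bibitem{Eld13} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic
localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.

\bibitem{Fra97} M.~Fradelizi. Sections of convex bodies through their centroid. \emph{Arch. Math.}
69, 1997.

\bibitem{GKV24} K.~Gatmiry, J.~Kelner and S.~S. Vempala. Sampling polytopes with Riemannian HMC:
faster mixing via the Lewis weights barrier. \emph{COLT}, 2024.

\bibitem{GLLST23} S.~Gopi, Y.~T. Lee, D.~Liu, R.~Shen and K.~Tian. Algorithmic aspects of the
log-Laplace transform and a non-Euclidean proximal sampler. \emph{COLT}, 2023.

\bibitem{GM83} M.~Gromov and V.~D. Milman. A topological application of the isoperimetric
inequality. \emph{Amer. J. Math.} 105, 1983.

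\bibitem{GST26} A.~Gu, B.~Shi and K.~Tian. Functional stochastic localization. 2026.

\bibitem{GSTY26} A.~Gu, B.~Shi, K.~Tian and H.~Yang. Polytope sampling at the speed of isoperimetry.
arXiv:2610.23775, 2026.

\bibitem{KLS95} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies
and a localization lemma. \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem{KN12} R.~Kannan and H.~Narayanan. Random walks on polytopes and an affine interior point
method for linear programming. \emph{Math. Oper. Res.} 37, 2012.

\bibitem{Kla13} B.~Klartag. Poincar\'e inequalities and moment maps. \emph{Ann. Fac. Sci. Toulouse
Math.} 22, 2013.

\bibitem{KL25} B.~Klartag and J.~Lehec. Isoperimetric inequalities in high-dimensional convex sets.
\emph{Bull. Amer. Math. Soc.}, 2025. arXiv:2406.01324.

\bibitem{KM17} A.~V. Kolesnikov and E.~Milman. Brascamp--Lieb-type inequalities on weighted
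Riemannian manifolds with boundary. \emph{J. Geom. Anal.} 27, 2017.

\bibitem{Led04} M.~Ledoux. Spectral gap, logarithmic Sobolev constant, and geometric bounds.
\emph{Surveys in Differential Geometry} IX, 2004.

\bibitem{LV17} Y.~T. Lee and S.~S. Vempala. Geodesic walks in polytopes. \emph{STOC}, 2017.

\bibitem{LV17b} Y.~T. Lee and S.~S. Vempala. Eldan's stochastic localization and the KLS hyperplane
conjecture: an improved lower bound for expansion. \emph{FOCS}, 2017.

\bibitem{LV18} Y.~T. Lee and S.~S. Vempala. Convergence rate of Riemannian Hamiltonian Monte Carlo
and faster polytope volume computation. \emph{STOC}, 2018.

\bibitem{Lov99} L.~Lov\'asz. Hit-and-run mixes fast. \emph{Math. Program.} 86, 1999.

\bibitem{LS93} L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume
algorithm. \emph{Random Structures Algorithms} 4, 1993.

\bibitem{LoV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling
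algorithms. \emph{Random Structures Algorithms} 30, 2007.

\bibitem{Nar16} H.~Narayanan. Randomized interior point methods for sampling and optimization.
\emph{Ann. Appl. Probab.} 26, 2016.

\end{thebibliography}

\appendix
\section{Additional proofs}

\begin{proof}[Proof of Lemma \ref{lem:sets}]
We first extend the hypothesis to every locally Lipschitz $f:K\to[0,1]$. For $0<\eta<1$, let
$x_\eta=(1-\eta)x+\eta\bar x$ and $f_\eta(x)=f(x_\eta)$. Then $f_\eta$ is Lipschitz on a neighborhood
of $\bar K$. By mollification, the hypothesis holds for $f_\eta$. Since
$s_i(x_\eta)\ge(1-\eta)s_i(x)$, we have $g(x_\eta)\preceq(1-\eta)^{-2}g(x)$. Therefore
\[
\norm{\nabla f_\eta(x)}_x^*=(1-\eta)\norm{\nabla f(x_\eta)}_x^*\le\norm{\nabla f(x_\eta)}^*_{x_\eta}.
\]
A change of variables gives $\E_\mu\norm{\nabla f_\eta}^*\le(1-\eta)^{-n}\E_\mu\norm{\nabla f}^*$. Letting
$\eta\to0$ proves the extension.

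For the first claim, we may assume that $\mu^+(S)$ is finite. Let $f_r=(1-d(x,S)/r)_+$. Almost
everywhere, $\norm{\nabla f_r}^*$ is at most $1/r$ on $\{x\notin S:d(x,S)<r\}$ and is zero elsewhere.
Take a sequence $r\to0$ that attains the lower limit in the definition of $\mu^+(S)$. Along it,
$\Var_\mu f_r\to\mu(S)(1-\mu(S))$, and the claim follows.

For the second claim, let $f=(1-d(x,S_1)/\rho)_+$. It equals $1$ on $S_1$ and $0$ on $S_2$. Hence
$\Var_\mu f\ge\mu(S_1)\mu(S_2)$ and $\E_\mu\norm{\nabla f}^*\le\mu(S_3)/\rho$.
\end{proof}

\end{document}
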